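\documentclass[10pt,twoside,a4paper]{amsart}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\epsilon}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\med}{\operatorname{med}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\cev}[1]{\overleftarrow{#1}{}}
\newcommand{\weakto}{\rightharpoonup}
\newcommand{\wtwo}{\stackrel{2}{\rightharpoonup}}
\newcommand{\stwo}{\stackrel{2}{\rightarrow}}

\title[Boundary layers by truncation]{A short proof of $\Gamma$--convergence
for boundary layers in a repulsive particle system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hall, Hudson and van Meurs showed that the renormalised energy of a chain of
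repelling particles, held between two walls, $\Gamma$--converges to a sum of two
discrete boundary-layer energies. We give a simpler proof of their theorem, with
the same hypotheses and conclusions, by working with displacements in place of
strains. A summation by parts shows that the limiting boundary stress is already
exact for a finite chain. Truncating the displacement between two straight lines
then gives a recovery sequence whose energy is bounded one pair of particles at a
time, by convexity. As a by-product, the decay hypothesis on the potential can be
replaced by square-summability of the boundary stress.
\end{abstract}

\maketitle

\noindent\textbf{Keywords}: particle system, boundary layer,
$\Gamma$--convergence, recovery sequence, truncation.

\smallskip
\noindent\textbf{MSC}: 49J45, 74Q05, 74G10.

\section{Introduction}

Pile-ups of dislocation dipoles \cite{HCO10} and of dislocation walls
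\cite{GPPS13} are commonly modelled by identical particles on a line, each of
which repels all the others. When many such particles come to rest in a bounded
interval, they are almost evenly spaced away from its ends. Near each end, a
particle has more neighbours on one side than on the other, and a \emph{boundary
layer} forms. The leading-order continuum limit \cite{vMMP14} does not see these
layers, so they have to be sought at the next order in the energy.

Expansions of this kind were obtained for chains with interactions of finite
range in \cite{BC07,SSZ11,Hud13}. Hall, Hudson and van Meurs \cite{HHvM18} treated
repulsive chains in which every pair interacts, and identified the energy of the
two layers as a $\Gamma$--limit. Most of the work in their proof goes into error
terms produced by the unbounded range of the interaction. The purpose of this
paper is to prove the same theorem by an argument in which near and distant pairs
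are handled by one inequality.

\subsection{Setting}
\label{sec:setting}

We adopt the model of \cite{HHvM18}. The particles have positions
$0=\chi(0)\le\chi(1)\le\dots\le\chi(n)=n$, and the pair potential
$V:\R\to(0,+\infty]$ is subject to four hypotheses:

\begin{center}
\framebox{\begin{minipage}{0.9\textwidth}
\begin{description}[leftmargin=2em]
\item[(Reg)] $V$ is even, and it is finite and of class $C^2$ away from $0$;
\item[(Sing)] $\lim_{x\to0}V(x)=V(0)=+\infty$;
\item[(Cvx)] for every $x>0$ there is $\lambda(x)>0$ with $V''\ge\lambda(x)$ on
$(0,x)$;
\item[(Dec+)] $V$ and $V'$ vanish at infinity, and there is $a>\frac32$ such that
for every $\delta>0$ a bound $V''(x)\le c_\delta x^{-a-2}$ holds on
$[\delta,\infty)$.
\end{description}
\end{minipage}}
\end{center}

\noindent
A configuration is described by its \emph{strain}
$\eps(i):=\chi(i)-\chi(i-1)-1$, $i=1,\dots,n$, or by its \emph{displacement}
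\[
  u_\eps(j):=\sum_{i=1}^j\eps(i),\qquad u_\eps(0):=0,
\]
which equals $\chi(j)-j$. We use the notation $u_\eps$ for infinite sequences
$\eps$ as well. The strain read from the right-hand wall is
$\cev\eps(i):=\eps(n+1-i)$, $i=1,\dots,n$. Relative to the evenly spaced chain,
the energy is
\begin{gather*}
  E_n^1(\eps):=\sum_{0\le i<j\le n}
  \Big[V\big(j-i+u_\eps(j)-u_\eps(i)\big)-V(j-i)\Big],\\
  \Dom E_n^1:=\big\{\eps\in[-1,\infty)^n\,\big|\,u_\eps(n)=0\big\}.
\end{gather*}
Vectors are padded with zeros and regarded as elements of $\ell^2=\ell^2(\N)$,
where $\N=\{1,2,\dots\}$, and we put $E_n^1:=+\infty$ on the rest of $\ell^2$. The
norm and inner product of $\ell^2$ are written $\|\cdot\|$ and $(\cdot,\cdot)$.

\subsection{Main results}
\label{sec:results}

The limit energy found in \cite{HHvM18} is built from
\begin{align*}
  \phi_k(y)&:=V(k+y)-V(k)-V'(k)y, && k\in\N,\ y\ge-k,\\
  Q_m(\eps)&:=\sum_{0\le i<j\le m}\phi_{j-i}\big(u_\eps(j)-u_\eps(i)\big),
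  && m\in\N,\\
  \sigma(i)&:=\sum_{k>i}(k-i)\,|V'(k)|, && i\in\N.
\end{align*}
We call $\sigma$ the \emph{boundary stress}, and write $Q_\infty$ for the sum over
all pairs $0\le i<j$. For a left profile $\eps^l$ and a right profile $\eps^r$,
let
\begin{gather*}
  E^1_\infty(\eps^l,\eps^r):=Q_\infty(\eps^l)+Q_\infty(\eps^r)
  +(\sigma,\eps^l+\eps^r),\\
  \Dom E^1_\infty:=\big\{(\eps^l,\eps^r)\in\ell^2\times\ell^2\,\big|\,
  \eps^l(i),\eps^r(i)\ge-1\text{ for all }i\big\}.
\end{gather*}
Theorem~\ref{thm:main} below asserts that strains of bounded energy are bounded in
$\ell^2$, and that $E_n^1$ $\Gamma$--converges to $E^1_\infty$, with the lower
bound valid along weakly convergent sequences and the upper bound attained along
a strongly convergent one. It is \cite[Theorem~4.3]{HHvM18}, where $\sigma$ and
$(\eps^l,\eps^r)$ are denoted by $\sigma^\infty$ and $(\eps,\cev\eps)$.

Our proof rests on two statements which hold for each fixed $n$. The first
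(Lemma~\ref{lem:split}) is the identity
\begin{equation}\label{eq:split}
  E_n^1(\eps)=Q_n(\eps)+(\sigma,\eps+\cev\eps),
\end{equation}
in which the stress does not depend on $n$. The second (Lemma~\ref{lem:glue}) is
that any two profiles can be joined, by truncation between lines of slope
$\pm\eta$, into an admissible strain $\eps^n$ with
\begin{equation}\label{eq:glue}
  Q_n(\eps^n)\le Q_\infty(\eps^l)+Q_\infty(\eps^r)+nW(\eta),
  \qquad
  W(\eta):=\sum_{k=1}^\infty\big[\phi_k(k\eta)+\phi_k(-k\eta)\big].
\end{equation}
The error $nW(\eta)$ involves only uniformly strained chains, and is independent
of the two profiles.

\subsection{Discussion and conclusion}

We now explain which steps of the earlier proof are removed, and which ideas are
borrowed.

\smallskip
\emph{Comparison with \cite{HHvM18}}. The original proof is the only one of which
we are aware. It differs from ours in three places.
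\begin{itemize}[leftmargin=2em]
\item Its recovery sequence cuts the strains off at an intermediate index, and
restores the length of the chain with a constant strain in the middle. The energy
is then split into four sums according to the range and the location of the
pairs. Two of these are shown to vanish by combining a lower bound on the
spacings, a quadratic upper bound on $\phi_k$ along the profiles, Jensen's
inequality and $\ell^2$ tail estimates. All of this is replaced by
\eqref{eq:glue}, after which only a uniform strain has to be estimated.
\item Its linear term contains an $n$-dependent stress $\sigma^n$, which is
computed from two index matrices \cite[\S4.6]{HHvM18} and then shown to converge
in $\ell^2$ \cite[Lemma~4.2]{HHvM18}. By \eqref{eq:split}, neither step is needed.
\item Its compactness proof treats the negative and positive parts of the strain
in turn, and passes through an $\ell^\infty$ bound. We rescale the whole strain by
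its norm.
\end{itemize}
We keep from \cite{HHvM18} the separation of $V$ into its tangent and the
remainder $\phi_k$, the use of nearest neighbours for coercivity, and the idea of
discarding non-negative terms in the liminf inequality. No result of that paper is
assumed.

\smallskip
\emph{Origin of the tools}. That maxima and minima of functions behave well for
convex energies of differences is a classical principle of the theory of Dirichlet
forms \cite{BD59}; see \cite{CG03,BH24} for non-quadratic energies. Truncation by a
large function of small energy is likewise familiar from the study of recurrent
forms \cite{FOT11}. Our contribution is to use two barriers which \emph{cross} at
the centre of the chain, so that the same truncation fixes the total length and
controls every interaction between the two halves. Converting forces into a stress
by summation by parts is also standard, and is used for instance in \cite{Hud13}.

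\smallskip
\emph{Related models}. Boundary layers containing a diverging number of particles,
which have a continuum profile, are analysed in \cite{GvMPS16,vM21}. Surface
energies for Lennard-Jones chains with infinite range are obtained in
\cite{JKST21}, at prescribed pressure and for potentials with decay exponent
greater than $2$. Our truncation relies on the convexity of $V$, and we make no
claim about that case.

\smallskip
The whole proof is contained in \S\ref{sec:prelim}--\S\ref{sec:main}. In
\S\ref{sec:decay} we observe that it also applies under a weaker decay hypothesis.

\section{$\Gamma$--convergence of the renormalised energy}

After fixing the notion of convergence in \S\ref{sec:prelim}, we establish
\eqref{eq:split} and \eqref{eq:glue} in \S\ref{sec:key}, and deduce the theorem in
\S\ref{sec:main}.

\subsection{Notation and preliminaries}
\label{sec:prelim}

By {\bf(Reg)}, {\bf(Sing)} and {\bf(Cvx)}, each
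$\phi_k:[-k,\infty)\to[0,+\infty]$ is convex and continuous, with
$\phi_k(0)=\phi_k'(0)=0$. In particular, $Q_m$ increases to $Q_\infty$ as
$m\to\infty$. By {\bf(Dec+)}, we have
$0<-V'(k)=\int_k^\infty V''\lesssim k^{-a-1}$, and so
$0\le\sigma(i)\lesssim\sum_{k>i}k^{-a}\lesssim i^{1-a}$. Since $a>\frac32$, this
gives $\sigma\in\ell^2$.

For $\eps^n\in\Dom E_n^1$, let $\eps^{n,1/2}$ and $\cev\eps^{n,1/2}$ consist of the
first $\lceil n/2\rceil$ entries of $\eps^n$ and of $\cev\eps^n$ respectively,
followed by zeros. As in \cite{HHvM18}, we write
\[
  \eps^n\wtwo(\eps^l,\eps^r)
  \quad\text{if}\quad
  \eps^{n,1/2}\weakto\eps^l\ \text{ and }\ \cev\eps^{n,1/2}\weakto\eps^r
  \ \text{ in }\ell^2,
\]
and $\eps^n\stwo(\eps^l,\eps^r)$ if both limits are strong. In either case the two
halves are bounded in $\ell^2$, and hence so are the full vectors $\eps^n$ and
$\cev\eps^n$. These converge entrywise, and therefore weakly, to $\eps^l$ and
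$\eps^r$. Thus
\begin{equation}\label{eq:linear}
  \eps^n\wtwo(\eps^l,\eps^r)
  \quad\Longrightarrow\quad
  (\sigma,\eps^n+\cev\eps^n)\to(\sigma,\eps^l+\eps^r).
\end{equation}

\subsection{Exact splitting and the truncation estimate}
\label{sec:key}

We start with the linear part of the energy.

\begin{lem}[Exact splitting]\label{lem:split}
Identity \eqref{eq:split} holds for all $n\in\N$ and $\eps\in\Dom E_n^1$.
\end{lem}

\begin{proof}
Write $u=u_\eps$, so that $u(0)=u(n)=0$, and let
$\tau(j):=\sigma(j)-\sigma(j+1)=-\sum_{k>j}V'(k)$. By the definition of $\phi_k$,
we have $E_n^1(\eps)=Q_n(\eps)+L$, where
\[
  L=\sum_{0\le i<j\le n}V'(j-i)\big[u(j)-u(i)\big]
  =\sum_{j=1}^{n-1}u(j)\bigg[\sum_{k=1}^{j}V'(k)-\sum_{k=1}^{n-j}V'(k)\bigg]
  =\sum_{j=1}^{n-1}u(j)\big[\tau(j)-\tau(n-j)\big].
\]
Summation by parts gives $\sum_{j=1}^{n-1}u(j)\tau(j)=(\sigma,\eps)$. The
displacement of $\cev\eps$ is $j\mapsto-u(n-j)$, so the same formula gives
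$-\sum_{j=1}^{n-1}u(j)\tau(n-j)=(\sigma,\cev\eps)$.
\end{proof}

Next we join two profiles $(\eps^l,\eps^r)\in\Dom E^1_\infty$. Attaching one to
each wall produces the displacement
\[
  v(j):=\begin{cases}
    u_{\eps^l}(j), & 0\le j\le n/2,\\
    -u_{\eps^r}(n-j), & n/2<j\le n,
  \end{cases}
\]
which in general jumps at the centre. Given $0<\eta\le\frac12$, we close the jump
by confining $v$ between the lines $\pm b$, where $b(j):=\eta\,(n/2-j)$; see
Figure~\ref{fig:trunc}. That is, with $\med$ denoting the middle one of three
numbers, we set
\begin{equation}\label{eq:recovery}
  w(j):=\med\big(v(j),\,b(j),\,-b(j)\big)\quad(0\le j\le n),
  \qquad
  \eps^n(j):=w(j)-w(j-1)\quad(1\le j\le n).
\end{equation}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9,>=latex]
  \draw[->] (0,0) node[left] {$0$} -- (10.8,0) node[right] {$j$};
  \draw (10,0.08) -- (10,-0.08) node[below] {$n$};
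  \draw (5,-0.08) -- (5,0.08) node[above] {$n/2$};
  \draw[dashed] (0,1.5) node[left] {$b$} -- (10,-1.5);
  \draw[dashed] (0,-1.5) node[left] {$-b$} -- (10,1.5);
  \draw[thick,dotted] (2,-0.9) -- (5,-0.9) node[right] {$v$};
  \draw[thick,dotted] (8,0.9) -- (5,0.9) node[left] {$v$};
  \draw[very thick] (0,0) .. controls (0.4,-0.7) and (1,-0.9) .. (2,-0.9)
     -- (8,0.9) .. controls (9,0.9) and (9.6,0.7) .. (10,0);
  \draw (9.7,0.6) node[right] {$w$};
\end{tikzpicture}
\caption{The truncated displacement $w$ agrees with $v$ near the walls, and is
pinched between the two lines near the centre.}
\label{fig:trunc}
\end{figure}

\begin{lem}[Truncation estimate]\label{lem:glue}
For all $n\in\N$ and $0<\eta\le\frac12$, the strain $\eps^n$ in
\eqref{eq:recovery} belongs to $\Dom E_n^1$, and satisfies \eqref{eq:glue} and
\begin{equation}\label{eq:norms}
  \|\eps^{n,1/2}\|^2\le\|\eps^l\|^2+n\eta^2,
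  \qquad
  \|\cev\eps^{n,1/2}\|^2\le\|\eps^r\|^2+n\eta^2.
\end{equation}
\end{lem}

\begin{proof}
Let $0\le i<j\le n$ and $k:=j-i$. We claim that
\begin{equation}\label{eq:hull}
  w(j)-w(i)\in\conv\{d_{ij},\,k\eta,\,-k\eta\},
  \qquad
  d_{ij}:=\begin{cases}
    u_{\eps^l}(j)-u_{\eps^l}(i), & j\le n/2,\\
    0, & i\le n/2<j,\\
    u_{\eps^r}(n-i)-u_{\eps^r}(n-j), & n/2<i,
  \end{cases}
\end{equation}
where $\conv$ is the convex hull. If $i\le n/2<j$, then
$|w(j)-w(i)|\le|b(i)|+|b(j)|=k\eta$. In the other two cases, the three arguments
of the median change by $d_{ij}$, $-k\eta$ and $k\eta$ between $i$ and $j$. The
median is non-decreasing in each argument, and adding a constant to all three
adds that constant to it. Its change therefore lies between the smallest and the
largest of these three changes, which proves \eqref{eq:hull}.

Take first $k=1$. With $c:=\lfloor n/2\rfloor+1$, the number $d_{j-1,j}$ equals
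$\eps^l(j)$ for $j<c$, zero for $j=c$, and $\eps^r(n+1-j)$ for $j>c$. So
\eqref{eq:hull} gives $\eps^n(j)\ge-1$ and $\eps^n(j)^2\le d_{j-1,j}^2+\eta^2$.
Summing the latter over $j\le c$ and over $j\ge c$ yields \eqref{eq:norms}.
Moreover, $w(0)=w(n)=0$ because $v(0)=v(n)=0$. Hence $w=u_{\eps^n}$ and
$\eps^n\in\Dom E_n^1$.

For general $k$, since $\phi_k$ is convex and non-negative, \eqref{eq:hull} gives
\[
  \phi_k\big(w(j)-w(i)\big)\le\phi_k(d_{ij})+\phi_k(k\eta)+\phi_k(-k\eta).
\]
We sum over all pairs. The non-zero terms $\phi_k(d_{ij})$ are distinct terms of
$Q_\infty(\eps^l)+Q_\infty(\eps^r)$, and each value of $k$ occurs for at most $n$
pairs. This proves \eqref{eq:glue}.
\end{proof}

\subsection{Main result: compactness and $\Gamma$--convergence}
\label{sec:main}

We can now state the theorem, and prove its three parts in turn.

\begin{thm}[Hall, Hudson and van Meurs]\label{thm:main}
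Let $V$ satisfy {\bf(Reg)}, {\bf(Sing)}, {\bf(Cvx)} and {\bf(Dec+)}.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.5em]
\item Every sequence $(\eps^n)\subset\ell^2$ with $\sup_nE_n^1(\eps^n)<\infty$ is
bounded in $\ell^2$.
\item If $(\eps^l,\eps^r)\in\Dom E^1_\infty$, $\eps^n\in\Dom E_n^1$ and
$\eps^n\wtwo(\eps^l,\eps^r)$, then
\[
  \liminf_{n\to\infty}E_n^1(\eps^n)\ge E^1_\infty(\eps^l,\eps^r).
\]
\item For every $(\eps^l,\eps^r)\in\Dom E^1_\infty$ there are
$\eps^n\in\Dom E_n^1$ with $\eps^n\stwo(\eps^l,\eps^r)$ and
\[
  \limsup_{n\to\infty}E_n^1(\eps^n)\le E^1_\infty(\eps^l,\eps^r).
\]
\end{enumerate}
\end{thm}

\begin{proof}[Proof of compactness]
Let $\lambda:=\lambda(2)$, so that $\phi_1(y)\ge\frac\lambda2y^2$ for $|y|\le1$ by
{\bf(Cvx)}. Fix $m$ with $\sum_{i>m}\sigma(i)^2\le(\lambda/8)^2$, and put
$C:=\sum_{i\le m}\sigma(i)$. Suppose that $\eps\in\Dom E_n^1$ has norm $R\ge1$.
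Keeping only nearest neighbours, and using the convexity of $\phi_1$ and
$\phi_1(0)=0$, we find
\[
  Q_n(\eps)\ge\sum_{i=1}^n\phi_1\big(\eps(i)\big)
  \ge R\sum_{i=1}^n\phi_1\Big(\frac{\eps(i)}R\Big)\ge\frac\lambda2R.
\]
Using $\eps(i)\ge-1$ for $i\le m$ and the Cauchy--Schwarz inequality for $i>m$, we
get $(\sigma,\eps)\ge-C-\frac\lambda8R$, and likewise for $\cev\eps$. By
\eqref{eq:split}, it follows that
\[
  E_n^1(\eps)\ge\tfrac\lambda4\|\eps\|-2C\qquad\text{whenever }\|\eps\|\ge1.
\]
As $\lambda$ and $C$ are independent of $n$, this proves (i).
\end{proof}

\begin{proof}[Proof of the liminf inequality]
Fix $m\in\N$. For $n>2m$, keeping only the pairs contained in $\{0,\dots,m\}$ or in
$\{n-m,\dots,n\}$ gives $Q_n(\eps^n)\ge Q_m(\eps^n)+Q_m(\cev\eps^n)$. Since $Q_m$ is
a continuous $[0,+\infty]$-valued function of the first $m$ entries of its
argument,
\[
  \liminf_{n\to\infty}Q_n(\eps^n)\ge Q_m(\eps^l)+Q_m(\eps^r).
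\]
Letting $m\to\infty$, we obtain (ii) from \eqref{eq:split} and \eqref{eq:linear}.
\end{proof}

\begin{proof}[Proof of the limsup inequality]
For $0<\eta\le\frac12$, Taylor's theorem and {\bf(Dec+)} give
$\phi_k(\pm k\eta)\le\frac12c_{1/2}(k/2)^{-a-2}(k\eta)^2$, and hence
$W(\eta)\lesssim\eta^2$. The slopes $\eta_n:=\frac12n^{-2/3}$ therefore satisfy
\begin{equation}\label{eq:slopes}
  n\eta_n\to\infty,\qquad n\eta_n^2\to0,\qquad nW(\eta_n)\to0.
\end{equation}
Define $\eps^n$ by \eqref{eq:recovery} with $\eta=\eta_n$. For fixed $j\ge0$, the
values $v(j)$ and $v(n-j)$ do not depend on $n>2j$, while
$|b(j)|=|b(n-j)|\to\infty$. The truncation is thus eventually inactive at $j$ and
at $n-j$. Consequently, for each $j\in\N$ we have $\eps^n(j)=\eps^l(j)$ and
$\cev\eps^n(j)=\eps^r(j)$ for all large $n$. By \eqref{eq:norms}, also
$\limsup_n\|\eps^{n,1/2}\|\le\|\eps^l\|$ and
$\limsup_n\|\cev\eps^{n,1/2}\|\le\|\eps^r\|$. In $\ell^2$, entrywise convergence
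together with such a bound implies strong convergence, so
$\eps^n\stwo(\eps^l,\eps^r)$. Finally, \eqref{eq:split} and \eqref{eq:glue} give
\[
  E_n^1(\eps^n)\le Q_\infty(\eps^l)+Q_\infty(\eps^r)
  +(\sigma,\eps^n+\cev\eps^n)+nW(\eta_n),
\]
and the right-hand side tends to $E^1_\infty(\eps^l,\eps^r)$ by \eqref{eq:linear}
and \eqref{eq:slopes}.
\end{proof}

\subsection{The case of weaker decay}
\label{sec:decay}

Hypothesis {\bf(Dec+)} served only to show that $V'<0$ on $(0,\infty)$, that
$\sigma\in\ell^2$, and that slopes satisfying \eqref{eq:slopes} exist. The second of
these facts implies the other two, so no upper bound on $V''$ is required.

\begin{cor}\label{cor:decay}
Theorem~\ref{thm:main} remains true if {\bf(Dec+)} is replaced by the assumption
that the series defining $\sigma$ converge and $\sigma\in\ell^2$.
\end{cor}

\begin{proof}
Since $\sigma(1)<\infty$, we have $\sum_kk|V'(k)|<\infty$. As $V'$ is strictly
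increasing on $(0,\infty)$, it is negative there, and by monotonicity
$\sum_kk|V'(k/2)|<\infty$ too. For $0<\eta\le\frac12$, the mean value theorem gives
\[
  \eta^{-1}\phi_k(\pm k\eta)=k\,|V'(\xi)-V'(k)|\le k\,|V'(k/2)|
  \qquad\text{for some $\xi$ with }|\xi-k|\le k\eta.
\]
By dominated convergence, $W(\eta)=o(\eta)$ as $\eta\to0$. Hence
$nW(M/n)+M^2/n\to0$ for each fixed $M>0$, and \eqref{eq:slopes} holds with
$\eta_n=\min\{M_n/n,\frac12\}$ if $M_n\to\infty$ slowly enough.
\end{proof}

For example, if $|V'(x)|\lesssim x^{-5/2}(\log x)^{-\beta}$ for large $x$, with
$\beta>\frac12$, then $\sigma(i)\lesssim i^{-1/2}(\log i)^{-\beta}$ for large $i$,
and Corollary~\ref{cor:decay} applies. The possibility of admitting such borderline
tails was raised in \cite[Remark~4.4]{HHvM18}.

\end{document}
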